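\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
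\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\oV}{\overline{\mathbb{V}}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\tp}{\otimes}
\newcommand{\Hd}{H(\dd,\chi,\omega)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Arbitrary irreducible modules over simple Lie pseudoalgebras]
{Arbitrary Irreducible Modules over \\ Finite Simple Lie Pseudoalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

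\begin{abstract}
Bakalov, D'Andrea and Kac classified the irreducible modules over the Hamiltonian Lie pseudoalgebra $\Hd$ that are finitely generated over $U(\dd)$. We remove the finiteness hypothesis, and we do so for every finite simple Lie pseudoalgebra, primitive or not. The irreducible modules are parametrized by irreducible modules over finite-dimensional quotients of one subalgebra of the extended annihilation algebra. They are induced from this subalgebra, apart from finitely many families of de Rham type. In type $H$, the center of the annihilation algebra can now act non-trivially for all $\chi$ and $\omega$, and it need not act by scalars. The corresponding degenerate modules are obtained from an explicit complex on which the action of the center is homotopic to zero. This also gives a geometric construction of the split exact complex of Bakalov, D'Andrea and Kac.
\end{abstract}

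\maketitle
\tableofcontents

\section{Introduction}\label{sintro}

Let $\kk$ be an algebraically closed field of characteristic $0$, let $\dd\neq0$ be a finite-dimensional Lie algebra over $\kk$, and put $H=U(\dd)$. A \emph{Lie pseudoalgebra} is an $H$-module $L$ with an $H$-bilinear bracket $L\tp L\to(H\tp H)\tp_H L$ that obeys suitable versions of the Lie algebra axioms \cite{BDK}. For $\dim\dd=1$ this is a Lie conformal algebra. A pseudoalgebra, or a module over it, is called \emph{finite} if it is finitely generated over $H$.

The finite simple Lie pseudoalgebras were found in \cite{BDK}. They are the \emph{primitive} ones,
\[
W(\dd),\qquad S(\dd,\chi),\qquad \Hd,\qquad K(\dd,\theta),
\]
and the current pseudoalgebras over a primitive one or over a simple finite-dimensional Lie algebra. Their \emph{finite} irreducible modules were classified in \cite{CK} for $\dim\dd=1$, in \cite{BDK1} for types $W$ and $S$, in \cite{BDK2} for type $K$, in \cite{BDK3} for type $H$, and in \cite{D} for current pseudoalgebras. All these papers use the fact that $L$-modules are the same as conformal modules over the extended annihilation algebra $\tL=\dd\ltimes\cL$.

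Let us recall the answer in type $H$, where $\dim\dd=2N$. The algebra $\cL$ is the Poisson algebra $P_{2N}$ of formal power series, and it has a one-dimensional center $\kk c$. Let $\dd'=\dd+\kk c$ be the Lie algebra with brackets
\begin{equation}\label{edprime}
[\pa,c]'=\chi(\pa)c,\qquad [\pa_1,\pa_2]'=[\pa_1,\pa_2]+\omega(\pa_1\wedge\pa_2)c .
\end{equation}
By \cite[Theorem 11.1]{BDK3}, a finite irreducible module is a quotient of a tensor module $H\tp(\Pi\boxtimes U)$, where $\Pi$ and $U$ are finite-dimensional irreducible modules over $\dd'$ and $\mathfrak{sp}_{2N}$. The tensor module is irreducible unless $U$ is trivial or fundamental. The element $c$ acts by a scalar, which can be non-zero only if $\chi=0$ and $\omega$ is exact. In that case the degenerate modules come from a split exact complex, whose geometric meaning is left open in \cite{BDK3}.

In this paper we classify \emph{all} irreducible modules over \emph{all} finite simple Lie pseudoalgebras. The algebra $\tL$ acts on the formal group of $\dd$. Let $\cN$ be the stabilizer of the origin, so that $\tL=\dd\oplus\cN$. Every irreducible conformal $\cN$-module $R$ factors through a finite-dimensional quotient of $\cN$, although $R$ itself may be infinite dimensional. Our main result, Theorem~\ref{tmain}, gives a bijection
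\[
\left\{\begin{matrix}\text{irreducible conformal $\cN$-modules $R$}\\ \text{with $(\cN\cap\cL)R\neq0$}\end{matrix}\right\}
\longrightarrow
\{\text{irreducible $L$-modules}\},\quad R\mapsto\cM(R),
\]
on isomorphism classes. Here $\cM(R)$ is the induced module $H\tp R$, except when $R=\Pi\boxtimes U$ with $U$ in an explicit finite list. The module $\cM(R)$ is finite exactly when $\dim R<\infty$. Thus the problem is reduced to the representation theory of finite-dimensional Lie algebras. For $\Hd$ the resulting list is given in Theorem~\ref{tH}.

Three difficulties appear when finiteness is dropped.
\begin{itemize}
\item The subspaces annihilated by open subalgebras of $\cL$ may be infinite dimensional. An irreducible module need not contain singular vectors, and it is not clear a priori that it contains an irreducible $\cN$-submodule.
\item In type $H$, the center acts non-trivially on some irreducible module for every choice of $\chi$ and $\omega$. When $\chi\ne0$ this action is never scalar, and it may have no eigenvectors (Example~\ref{exH}).
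\item The annihilation algebra of a current pseudoalgebra is not of Cartan type, and its ideals may act non-trivially to any finite order.
\end{itemize}
The first and the third are handled by one criterion, proved in Section~\ref{sind}. It is an equation for the leading term of a vector in an induced module, which we study with McCoy's theorem on zero divisors in polynomial rings \cite{Mc}. For the second, we construct in Section~\ref{sdr} operators $\di$ and $\delta$ on the tensor modules attached to the fundamental representations $R(\pi_n)$, which satisfy
\[
\frac{\delta\di}{N-n}+\frac{\di\delta}{N-n+1}=-c\qquad(0\le n<N).
\]
This identity splits the degenerate tensor modules whenever $c$ is invertible.

Several ingredients have predecessors. For the simple Lie--Cartan algebras themselves, Rudakov \cite{Ru1} proved that irreducible representations of height greater than one are induced, and height one was treated in \cite{Ru1,Ru2,Ko}; see also \cite{LZ} for $W_n$. Section~\ref{sind} follows the general line of these works and of Blattner's irreducibility criterion \cite{Bl}. We use the known singular vectors in modules induced from finite-dimensional ones as an input (Theorem~\ref{tknown}). The operators of Section~\ref{sdr} come from Bernstein's action of $\mathfrak{osp}(1|2)$ on differential forms with values in a line bundle whose curvature is a multiple of the symplectic form. As reported in \cite{LS}, he also proved irreducibility of the resulting modules over the Poisson algebra, which is the dual picture of the case of scalar $c\neq0$. The corresponding complex on a manifold was studied by Eastwood and Slov\'ak \cite{ES}, and by Tseng and Zhou \cite{TZ}, who proved that its cohomology vanishes when the curvature endomorphism is invertible.

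\section{Preliminaries on Lie pseudoalgebras}\label{sprel}

This section collects what we need from \cite{BDK,BDK1,BDK2,BDK3,D}. We write $V^{\mathcal A}$ for the space of vectors in $V$ annihilated by $\mathcal A$.

\subsection{Annihilation algebras}
The dual $X=H^*$ is a ring of formal power series. Its maximal ideal $\fm$ satisfies $\fm/\fm^2=\dd^*$. There are commuting left and right actions of $\dd$ on $X$ by derivations,
$\langle\pa x,h\rangle=-\langle x,\pa h\rangle$ and $\langle x\pa,h\rangle=-\langle x,h\pa\rangle$.
If $x\in\fm$ has class $\ell\in\dd^*$, then
\begin{equation}\label{eder}
\pa x\equiv x\pa\equiv-\ell(\pa)\mod\fm .
\end{equation}
The annihilation algebra of $L$ is $\cL=X\tp_HL$, with bracket
\[
[x\tp_Ha,\,y\tp_Hb]=\sum(xf_i)(yg_i)\tp_Hc_i\quad\text{if}\quad[a*b]=\sum(f_i\tp g_i)\tp_Hc_i .
\]
The left action of $\dd$ on $X$ defines the semidirect sum $\tL=\dd\ltimes\cL$. Let $L$ be finite, and let $L_0$ be a finite-dimensional subspace generating it over $H$. The subspaces
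\[
\cF^n=\fm^n\tp_HL_0\qquad(n\geq0)
\]
define a linearly compact topology on $\cL$, and $[\dd,\cF^{n+1}]\subset\cF^n$. A module over an open subalgebra of $\tL$ is \emph{conformal} if each vector is annihilated by some $\cF^n$.

\begin{proposition}[{\cite{BDK}; see \cite[Section 2.4]{BDK3}}]\label{pbasic}
{\rm(i)} The category of $L$-modules is isomorphic to that of conformal $\tL$-modules.

{\rm(ii)} If $V$ is a finite $L$-module and $V^{\cL}=0$, then $\dim V^{\cF^n}<\infty$ for all $n$.
\end{proposition}

As in \cite{BDK3}, an $L$-module $V$ is called \emph{irreducible} if it is an irreducible $\tL$-module and $\cL V\ne0$. Then $V^{\cL}=0$.

\subsection{Finite simple Lie pseudoalgebras}\label{ssimple}
The annihilation algebra of $W(\dd)=H\tp\dd$ is $\cW=X\tp\dd$. It acts on $X$ by $(x\tp a)y=-x(ya)$, and this identifies it with the Lie algebra of continuous derivations of $X$. Put $\cW_n=\fm^{n+1}\tp\dd$. The other primitive pseudoalgebras are subalgebras of $W(\dd)$. We choose $L_0$ as follows.
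\begin{itemize}
\item In type $W$, $L_0=1\tp\dd$.
\item In type $S$, where $\dim\dd\geq3$, the space $L_0$ is spanned by the elements
$s_{ab}=(a+\chi(a))\tp b-(b+\chi(b))\tp a-1\tp[a,b]$.
The map $\cL\to\cW$ is injective and $\cF^{n+2}=\cL\cap\cW_n$ for $n\geq-1$ \cite[Section 3]{BDK1}.
\item In types $H$ and $K$, we have $L=He$ and $L_0=\kk e$, where
$[e*e]=(r+s\tp1-1\tp s)\tp_He$ for some $r\in\bigwedge^2\dd$ and $s\in\dd$. The embedding in $W(\dd)$ is $e\mapsto-r+1\tp s$. As a form on $\dd^*$, the element $r$ is non-degenerate in type $H$ and has kernel $\kk\theta$ in type $K$.
\end{itemize}
In types $H$ and $K$ we identify $\cL$ with $X$. If $r=\sum r^{ij}\pa_i\tp\pa_j$, then
\begin{equation}\label{ebr}
[x,y]=\sum r^{ij}(x\pa_i)(y\pa_j)-x(ys)+(xs)y .
\end{equation}
The first two terms give the action on $y$ of the image of $x$ in $\cW$.

By \cite{BDK}, every finite simple Lie pseudoalgebra has the form
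\[
L=\Cur L^\circ=H\tp_{U(\fa)}L^\circ ,
\]
where $\fa\subset\dd$ is a subalgebra, and either $L^\circ$ is primitive over $U(\fa)$, or $\fa=0$ and $L^\circ=\fg$ is a simple finite-dimensional Lie algebra. We mark objects attached to $L^\circ$ by a circle, and take $L_0=L_0^\circ$. The subalgebra $\cO=\{x\in X\mid x\fa=0\}$ is a power series ring, stable under the left action of $\dd$. Its maximal ideal $\fn$ is stable under $\fa$, and $\fn/\fn^2=\fa^\perp\subset\dd^*$. We have $X\simeq\cO\,\widehat\tp\,X^\circ$ as algebras and right $\fa$-modules \cite[Section 2.4]{D}. Hence
\begin{equation}\label{ecur}
\cL\simeq\cO\,\widehat\tp\,\cL^\circ,\qquad(\fa\ltimes\cL)/\fn\cL=\fa\ltimes\cL^\circ .
\end{equation}

In all cases $\tL$ acts on $X$ by derivations: $\dd$ acts on the left, and $\cL$ acts through $\cW$, or by zero if $L=\Cur\fg$. Define
\[
\cN=\{g\in\tL\mid g\,\fm\subset\fm\}.
\]

\begin{lemma}\label{lN}
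{\rm(i)} We have $\tL=\dd\oplus\cN$ as vector spaces, and $\cN$ is the preimage of $\cN^\circ$ in $\fa\ltimes\cL$.

{\rm(ii)} The algebra $\cN$ has a fundamental system of neighborhoods of zero consisting of ideals of finite codimension. Every irreducible conformal $\cN$-module is annihilated by one of them. If $L$ is primitive, then $\cN$ normalizes every $\cF^n$.
\end{lemma}
\begin{proof}
(i) The subalgebra $\cN$ is the kernel of the map $\tL\to(\fm/\fm^2)^*=\dd$ that evaluates a vector field at the origin. This map is $-\mathrm{id}$ on $\dd$ by \eqref{eder}. On $\cL$ it takes values in $\fa$ and factors through $\cL^\circ$.

(ii) For $\Cur\fg$ we have $\cN=\cL$, and the $\cF^n$ are ideals. In types $H$ and $K$, currents included, \eqref{ebr} shows that $\ad g$ acts on $\cL=X$ as the derivation $g$ plus a multiplication operator. So $\cN$ normalizes $\cF^n=\fm^n$. In types $W$ and $S$, currents included, $\cL$ embeds in $\cW$ by \eqref{ecur}, and $\cN$ normalizes $\cL\cap\cW_n$. These subspaces form a fundamental system by linear compactness, and in the primitive case they are the $\cF^n$ up to a shift of index. Finally, the vectors annihilated by an ideal form a submodule.
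\end{proof}

For a conformal $\cN$-module $M$ we obtain an $L$-module
\[
\cV(M)=\Ind_{\cN}^{\tL}M=H\tp M .
\]

\subsection{Primitive pseudoalgebras}\label{sprim}
Let $L$ be primitive. Put $\kappa=1$ in type $W$ and $\kappa=2$ otherwise, and let $\cL_n=\cF^{n+\kappa}$. Then $[\cL_i,\cL_j]\subset\cL_{i+j}$. We let $c$ be a generator of the center of $\cL$ in type $H$, and put $c=0$ in the other types.

\begin{proposition}[{\cite{BDK1,BDK2}, \cite[Section 3]{BDK3}}]\label{pstr}
{\rm(i)} The algebra $\cL$ is isomorphic to $W_n$, $S_n$, $P_{2N}$ or $K_{2N+1}$, the subscript being $\dim\dd$. Let $\cL=\prod_{j\geq-2}\fl_j$ be the standard grading, so that $\fl_0$ is $\mathfrak{gl}_n$, $\mathfrak{sl}_n$, $\mathfrak{sp}_{2N}$ or $\mathfrak{csp}_{2N}$. The isomorphism can be chosen so that $\cL^{\geq0}=\prod_{j\geq0}\fl_j$ and $\cL^+=\prod_{j\geq1}\fl_j$ are equal to $\cL_0$ and $\cL_1$ in types $W$, $S$, $H$, and to $\fm^2+\kk\theta$ and $\fm^3+\theta\fm$ in type $K$.

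{\rm(ii)} There are a subalgebra $\fb\subset\tL$ and a character $\nu$ of $\fb$ such that
\[
\tL=\fb+\cL,\qquad\fb\cap\cL=\kk c,\qquad[b,\xi]=-j\nu(b)\xi\quad(b\in\fb,\ \xi\in\fl_j).
\]
In types $W$, $S$, $K$ we have $\fb\simeq\dd$. In type $H$, $\fb$ is the algebra $\dd'$ of \eqref{edprime} and $\nu=\chi/2$. The normalizer of $\cL^{\geq0}$ in $\tL$ is $\fb\ltimes\cL^{\geq0}$.
\end{proposition}

Our $\cN$ normalizes $\cL^{\geq0}$, which is $\cL_0$ or, in type $K$, $\cL\cap\cN$. Comparing codimensions, we get
\[
\cN=\fb\ltimes\cL^{\geq0},\qquad\cN/\cL^+=\fb\oplus\fl_0 .
\]
Put $\fs=[\fl_0,\fl_0]$. Then $\fl_0=\fs$ in types $S$, $H$, and $\fl_0=\fs\oplus\kk z$ in types $W$, $K$, where $z$ acts on $\fl_j$ as $j$.

\subsection{Tensor modules and singular vectors}\label{sten}
Let $L$ still be primitive, and put $\sing V=V^{\cL^+}$. For an $\fl_0$-module $M$, on which $\cL^+$ is made to act by zero, set
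\[
\bV(M)=\Ind_{\cL^{\geq0}}^{\cL}M,\qquad\oV(M)=\bV(M)/c\bV(M).
\]
These $\cL$-modules are graded, with $M$ in degree $0$ and $\fl_j$ lowering the degree by $j$.

If $M$ is a $(\fb\oplus\fl_0)$-module, then $\cV(M)$ is a quotient of $\bV(M)$ over $\cL$. It inherits an increasing filtration, and the PBW theorem gives
\begin{equation}\label{egr}
\gr\cV(M)=\oV(M).
\end{equation}
Since $\cL^+$ lowers this filtration, every non-zero $\cL$-submodule of $\cV(M)$ contains a non-zero singular vector. The same is true in graded quotients of $\oV(M)$.

Let $\bS$ be a graded quotient of some $\bV(U)$, and let $\Pi$ be a $\fb$-module. By Proposition~\ref{pstr}(ii), the space $\bS[\Pi]=\bS\tp_{\kk[c]}\Pi$ is an $L$-module if $\cL$ acts on the first factor and
\begin{equation}\label{etw}
b(v\tp u)=(\deg v)\,\nu(b)\,v\tp u+v\tp bu\qquad(b\in\fb).
\end{equation}
(If $c=0$ the tensor product is over $\kk$.) Again by the PBW theorem,
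$\bV(U)[\Pi]=\cV(\Pi\boxtimes U)$.
For a character $\varphi$ of $\fb$, put $\Pi_\varphi=\Pi\tp\kk_\varphi$. An $\cL$-homomorphism $\bS\to\bS'$ of degree $j$ induces an $L$-homomorphism $\bS[\Pi_{j\nu}]\to\bS'[\Pi]$.

Denote by $R(\pi_n)$, $1\le n\le N$, the fundamental representations of $\mathfrak{sp}_{2N}$. Set $R(\pi_0)=\kk$ and $R(\pi_{-1})=R(\pi_{N+1})=0$.

\begin{theorem}[{\cite{Ru1,Ru2,Ko}; see \cite{BDK1,BDK2} and \cite[Theorem 8.2]{BDK3}}]\label{tknown}
Let $U$ be a finite-dimensional irreducible $\fl_0$-module. Then $\oV(U)$ has a non-zero singular vector of positive degree if and only if $U$ is one of the following \emph{exceptional} modules:
\begin{itemize}
\item for $W_n$ and $S_n$: $\bigwedge^p\fl_{-1}$, $0\le p<n$;
\item for $P_{2N}$: $R(\pi_p)$, $0\le p\le N$;
\item for $K_{2N+1}$: $R(\pi_p)$, with $z$ acting as $-p$ for $0\le p\le N$, or as $p-2N-2$ for $1\le p\le N$.
\end{itemize}
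For $P_{2N}$, the singular vectors of $\oV(R(\pi_n))$ of degree $1$ form the module $R(\pi_{n-1})\oplus R(\pi_{n+1})$. Those of degree $2$ form one copy of $R(\pi_n)$ if $n\geq1$, and vanish if $n=0$. There are none of higher degree.
\end{theorem}

\section{Irreducibility of induced modules}\label{sind}

In this section $\fG$ is any Lie algebra, $\fQ$ is a subalgebra with a finite-dimensional vector space complement $\fe$, and $\Ind=\Ind_{\fQ}^{\fG}$.

\begin{lemma}\label{lmeet}
Let $M\ne0$ be a $\fQ$-module such that every non-zero submodule of $\Ind M$ has non-zero intersection with $M$. If $M$ is irreducible, so is $\Ind M$. If $M$ is a $\fQ$-submodule of an irreducible $\fG$-module $V$, then $V\simeq\Ind M$ and $M$ is irreducible.
\end{lemma}
\begin{proof}
The first claim holds because $M$ generates $\Ind M$. For the second, the natural map $\Ind M\to V$ is onto, and its kernel meets $M$ trivially. So it is an isomorphism. A non-zero proper submodule of $M$ would induce a non-zero proper submodule of $V$.
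\end{proof}

\subsection{Leading terms}

\begin{definition}\label{dchain}
A \emph{chain} for $(\fG,\fQ)$ is a sequence $\cJ^0\supset\cJ^1\supset\cdots$ of subspaces of $\fG$ normalized by $\fQ$, with $[\fe,\cJ^{n+1}]\subset\cJ^n$, together with a vector space $B$ and linear surjections
\[
S^n\fe^*\tp B\to\cJ^n/\cJ^{n+1},\qquad\ell^n\tp b\mapsto\sigma_n(\ell,b),
\]
such that $[\sigma_n(\ell,b),\pa]=n\,\ell(\pa)\,\sigma_{n-1}(\ell,b)$ for $\pa\in\fe$ and $n\geq1$.

Suppose that $\cJ^n\subset\fQ$. A $\fQ$-module $M$ is \emph{$n$-regular} if $\cJ^{n+1}M=0$ and the equation
\begin{equation}\label{esymb}
\sigma_n(\ell,b)\,m(\ell)=0\qquad\text{for all }\ell\in\fe^*,\ b\in B,
\end{equation}
has no non-zero polynomial solution $m\in S(\fe)\tp M$.
\end{definition}

\begin{example}\label{exchain}
Let $L$ be primitive. By \eqref{eder} and Lemma~\ref{lN}, the $\cF^n$ form a chain for $(\tL,\cN)$ with $\fe=\dd$ and $B=L_0$. Here $\sigma_n(\ell,b)$ is the class of $x^n\tp_Hb$, where $x\in\fm$ is a lift of $\ell$.
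\end{example}

\begin{lemma}\label{lreg}
If $M$ is $n$-regular, then $(\Ind M)^{\cJ^{n+1}}=M$, and every non-zero submodule of $\Ind M$ has non-zero intersection with $M$.
\end{lemma}
\begin{proof}
Let $v\in\Ind M$ have degree $p\geq1$ in the PBW filtration, with leading term $0\ne m\in S^p\fe\tp M$. Let $\xi\in\cJ^{n+p}$ represent $\sigma_{n+p}(\ell,b)$. To compute $\xi\,\pa_1\cdots\pa_ku$ for $k\le p$, $\pa_i\in\fe$ and $u\in M$, move $\xi$ to the right. A commutator of $\xi$ with fewer than $p$ of the $\pa_i$ lies in $\cJ^{n+1}$ and annihilates $u$. So only the $p$-fold commutator contributes, and
\[
\xi v=\frac{(n+p)!}{n!}\,\sigma_n(\ell,b)\,m(\ell)\in M .
\]
By regularity this is non-zero for some $\ell$ and $b$. Since $\xi\in\cJ^{n+1}$, both claims follow.
\end{proof}

\subsection{Commuting operators}
The next lemma is McCoy's theorem \cite{Mc} in the form that we need.

\begin{lemma}\label{lmccoy}
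Let $A$ be a commutative ring, $M$ an $A$-module and $I$ a subset of $A[t_1,\dots,t_k]$. If $I$ annihilates a non-zero element of $M[t_1,\dots,t_k]$, then some non-zero $u\in M$ is annihilated by all coefficients of all elements of $I$.
\end{lemma}
\begin{proof}
Order the monomials lexicographically. Choose $m\ne0$ with $Im=0$ whose leading monomial is as small as possible, and let $u$ be its leading coefficient. Suppose that $f=\sum f_\alpha t^\alpha\in I$ has a coefficient with $f_\alpha m\neq0$, and take the largest such $\alpha$. Then $\sum_{\beta\le\alpha}f_\beta t^\beta m=0$, whence $f_\alpha u=0$. So $f_\alpha m$ is non-zero, is annihilated by $I$, and has a smaller leading monomial than $m$. This contradiction shows that all $f_\alpha$ annihilate $m$, and hence $u$.
\end{proof}

\begin{corollary}\label{ccomm}
Let $\cJ^n\subset\fQ$, and let $M$ be a $\fQ$-module with $\cJ^{n+1}M=0$ and $M^{\cJ^n}=0$. If $n=0$, or if $[\cJ^n,\cJ^n]\subset\cJ^{n+1}$, then $M$ is $n$-regular.
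\end{corollary}
\begin{proof}
For $n=0$, equation \eqref{esymb} says that $m$ takes values in $M^{\cJ^0}$. In the other case, apply Lemma~\ref{lmccoy} to the polynomials $\ell\mapsto\sigma_n(\ell,b)$. Their coefficients commute on $M$ and span $\cJ^n/\cJ^{n+1}$.
\end{proof}

\begin{corollary}\label{cbij}
Suppose that $\cJ^0$ is an ideal of $\fG$ contained in $\fQ$, and that $[\cJ^n,\cJ^n]\subset\cJ^{n+1}$ for $n\geq1$. Consider modules on which $\cJ^0$ acts non-trivially and in which each vector is annihilated by some $\cJ^n$. Then $\Ind$ is a bijection from the isomorphism classes of such irreducible $\fQ$-modules to those of such irreducible $\fG$-modules. For $n\geq0$, we have $\cJ^{n+1}M=0$ if and only if $(\Ind M)^{\cJ^{n+1}}\ne0$.
\end{corollary}
\begin{proof}
Let $V$ be such an irreducible module, over $\fQ$ or over $\fG$. The sequence of $\fQ$-submodules $0=V^{\cJ^0}\subset V^{\cJ^1}\subset\cdots$ has a first non-zero term $V^{\cJ^{n+1}}$, which is $n$-regular by Corollary~\ref{ccomm}. Over $\fQ$ this term is $V$. By Lemmas \ref{lmeet} and \ref{lreg}, $\Ind V$ is then irreducible, and $V$ is the first non-zero term of its sequence. Over $\fG$, the same lemmas show that $V$ is induced from $V^{\cJ^{n+1}}$ and that the latter is irreducible.
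\end{proof}

\section{Non-degenerate modules over primitive pseudoalgebras}\label{snondeg}

Let $L$ be primitive. An $\cN$-module or an $L$-module $V$ is called \emph{degenerate} if $\sing V$ contains an exceptional $\fl_0$-submodule. Since $\fb$ commutes with $\fl_0$, the degenerate irreducible $\cN$-modules are the modules $\Pi\boxtimes U$, where $U$ is exceptional and $\Pi$ is any irreducible $\fb$-module.

\begin{proposition}\label{pfour}
Let $M$ be an $\cN$-module that satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\cL_hM=0$ and $M^{\cL_{h-1}}=0$ for some $h\geq2$;
\item[(b)] $\cL_1M=0$ and $M^{\cL^+}=0$;
\item[(c)] $\cL^+M=0$, and $M$ has no non-zero finite-dimensional $\fs$-submodule;
\item[(d)] $\cL^+M=0$, and $M$ is non-degenerate and locally finite over $\fs$.
\end{itemize}
Then every non-zero submodule of $\cV(M)$ has non-zero intersection with $M$. Moreover, $M$ equals $\cV(M)^{\cL_h}$ in case {\rm(a)}, $\cV(M)^{\cL_1}$ in case {\rm(b)}, and $\sing\cV(M)$ in cases {\rm(c)} and {\rm(d)}.
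\end{proposition}
\begin{proof}
In the first three cases we show that $M$ is regular for the chain of Example~\ref{exchain}, and then Lemma~\ref{lreg} applies.

(a) Since $[\cL_{h-1},\cL_{h-1}]\subset\cL_h$, this is Corollary~\ref{ccomm}.

(b) Outside type $K$ the condition forces $M=0$. In type $K$, \eqref{ebr} identifies $\cL_0/\cL_1$ with $S^2\dd^*$ under the Poisson bracket given by $r$. The element $\theta^2$ is central, and $[\theta\dd^*,\theta\dd^*]\subset\kk\theta^2$. Write $\ell=\tau\theta+\lambda$, with $\lambda$ in a fixed complement to $\kk\theta$. Equation \eqref{esymb} becomes
\[
(\tau^2\theta^2+2\tau\,\theta\lambda+\lambda^2)\,m(\tau,\lambda)=0 .
\]
Suppose that $m$ is a non-zero solution of least degree in $\tau$, and let $m_0(\lambda)$ be its top coefficient in $\tau$. Then $\theta^2m_0=0$. So $\theta^2m$ is a solution of smaller degree in $\tau$, and must vanish. The top coefficient of the equation now gives $(\theta\lambda)\,m_0(\lambda)=0$. On $\ker\theta^2\subset M$ the operators $\theta\lambda$ commute. By Lemma~\ref{lmccoy}, some non-zero vector is annihilated by $\theta\dd^*=\cL^+/\cL_1$, a contradiction.

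(c) We may assume $\fs\ne0$. Write $\sigma(\ell,b)$ for the image of $\sigma_\kappa(\ell,b)$ in $\fl_0$. Up to scalars, it is the rank one operator $a\tp\ell$ for $b=1\tp a$ in type $W$. It is $(\ell(a)a'-\ell(a')a)\tp\ell$ for $b=s_{aa'}$ in type $S$. In types $H$ and $K$ it is the square of a vector, viewed in $\mathfrak{sp}_{2N}=S^2\kk^{2N}$. Thus in every type $\fs$ has a basis $e_1,\dots,e_k$ of nilpotent elements of the form $\sigma(\ell,b)$.

Let $m$ solve \eqref{esymb}, and let $e_i=\sigma(\ell_0,b)$. The vectors annihilated by a power of $e_i$ form an $\fl_0$-submodule $M_i$, because $\ad e_i$ is nilpotent. Moreover, $e_i$ is injective on $M/M_i$. Suppose that the image $\bar m$ of $m$ in $S(\dd)\tp M/M_i$ is non-zero. Choose $\ell_1$ with $\bar m(\ell_0+t\ell_1)\neq0$ as a polynomial in $t$. By \eqref{esymb}, its lowest non-zero coefficient is annihilated by $e_i$, which is impossible. Hence all coefficients of $m$ lie in the submodule $\bigcap M_i$. On this submodule every $e_i$ is locally nilpotent, so $\fs$ acts locally finitely by the PBW theorem. Therefore $m=0$.

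(d) By Section~\ref{sten} and \eqref{egr}, it suffices to show that $\oV(M)$ has no singular vector $v\ne0$ of positive degree. Such a $v$ lies in $\oV(M')$ for a finitely generated $\fl_0$-submodule $M'\subset M$. This $M'$ is a finite direct sum of modules $U\tp Q$, where $U$ is a finite-dimensional irreducible $\fs$-module. In types $S$, $H$ we have $Q=\kk$, and in types $W$, $K$ the module $Q$ is $\kk[z]/(z-\lambda)^a$ or $\kk[z]$. Projecting, we may assume that $M'=U\tp Q$.

If $\dim Q<\infty$, all composition factors of $M'$ are isomorphic to its socle, which is not exceptional. If $Q=\kk[z]$, choose $\lambda$ so that $M'/(z-\lambda)M'$ is not exceptional, and filter $M'$ by the powers of $z-\lambda$. In both cases $M'$ has a decreasing filtration with zero intersection whose quotients are irreducible and not exceptional. Then $v$ gives a non-zero singular vector of positive degree in $\oV(U')$ for one of these quotients $U'$. This contradicts Theorem~\ref{tknown}.
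\end{proof}

\begin{theorem}\label{tnondeg}
The map $R\mapsto\cV(R)$ is a bijection from the isomorphism classes of non-degenerate irreducible conformal $\cN$-modules to those of non-degenerate irreducible $L$-modules.
\end{theorem}
\begin{proof}
For a non-zero conformal $\cN$-module $V$, let $V^\flat$ be the first non-zero term of
\[
V^{\cL^+}\subset V^{\cL_1}\subset V^{\cL_2}\subset\cdots .
\]
It is an $\cN$-submodule. If it is not $V^{\cL^+}$, it satisfies (a) or (b). If $V^\flat=V^{\cL^+}$ and $V$ is non-degenerate, then either $V^\flat$ satisfies (c), or the sum of its finite-dimensional $\fs$-submodules is a non-zero $\cN$-submodule satisfying (d). So a non-degenerate $V$ always has a non-zero $\cN$-submodule to which Proposition~\ref{pfour} applies.

If $V=R$ is irreducible over $\cN$, this submodule is $R$. Then $\cV(R)$ is irreducible over $\tL$ by Lemma~\ref{lmeet}, and $\cV(R)^\flat=R$. Hence $\cV(R)$ determines $R$ and is non-degenerate. In particular $\cL$ acts non-trivially, since the trivial $\fl_0$-module is exceptional. If instead $V$ is a non-degenerate irreducible $L$-module, Lemma~\ref{lmeet} shows that it is induced from an irreducible $\cN$-submodule.
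\end{proof}

\section{Tensor modules of de Rham type}\label{sdr}

In this section $L=\Hd$. We identify $\cL$ with $P_{2N}=\kk[[p_1,\dots,p_N,q_1,\dots,q_N]]$ so that $c=1$. Then $\fl_j$ consists of the forms of degree $j+2$. For $u,v\in\fl_{-1}$ write $[u,v]=(u|v)c$, where $(p_i|q_j)=\delta_{ij}$ and $(p_i|p_j)=(q_i|q_j)=0$.

\subsection{An action of $\mathfrak{osp}(1|2)$}
Let $\Lambda=\bigwedge\fl_{-1}$. For $u\in\fl_{-1}$, let $\ep_u$ be exterior multiplication by $u$, and let $\iota_u$ be the odd derivation with $\iota_uv=(u|v)$. The element $u^2\in\fl_0$ acts on $\Lambda$ as $2\ep_u\iota_u$. The operators
\[
\Psi=\sum_i\ep_{p_i}\ep_{q_i},\qquad\Psi^*=\sum_i\iota_{q_i}\iota_{p_i},\qquad\mathsf h=[\Psi,\Psi^*]
\]
commute with $\fl_0$, and $\mathsf h=n-N$ on $\Lambda^n$. Recall the Lefschetz decomposition: $\Lambda=\ker\Psi^*\oplus\im\Psi$, and $U_n=\Lambda^n\cap\ker\Psi^*$ is isomorphic to $R(\pi_n)$ for $0\le n\le N$ and is zero otherwise.

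We have $\bV(\Lambda)=A\tp\Lambda$, where $A=U(\fl_{-1}\oplus\kk c)$. Let $R_u$ be right multiplication by $u$ on $A$, so that $[R_u,R_v]=-(u|v)c$. Define
\[
\nabla=\sum_i(R_{p_i}\ep_{q_i}-R_{q_i}\ep_{p_i}),\qquad
\nabla^*=\sum_i(R_{p_i}\iota_{q_i}-R_{q_i}\iota_{p_i}).
\]

\begin{lemma}\label{losp}
The maps $\nabla$ and $\nabla^*$ are $\cL$-endomorphisms of $\bV(\Lambda)$ of degree $1$. They satisfy
\begin{gather*}
[\Psi,\nabla]=[\Psi^*,\nabla^*]=0,\qquad[\Psi^*,\nabla]=\nabla^*,\qquad[\Psi,\nabla^*]=\nabla,\\
\nabla^2=-c\Psi,\qquad(\nabla^*)^2=c\Psi^*,\qquad\nabla\nabla^*+\nabla^*\nabla=c\,\mathsf h .
\end{gather*}
\end{lemma}
\begin{proof}
Both maps are $A$-linear and commute with $\fl_0$. So it is enough to check that $\nabla\alpha$ and $\nabla^*\alpha$ are singular for $\alpha\in\Lambda$. They have degree $1$, hence are annihilated by $\cL_2$. The space $\fl_1$ is spanned by the cubes $u^3$, and $[u^3,v]=3(u|v)u^2$. Since $\sum_i\bigl((u|p_i)q_i-(u|q_i)p_i\bigr)=-u$, we get
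\[
u^3\cdot\nabla\alpha=-6\,\ep_u\iota_u\ep_u\alpha=0,\qquad u^3\cdot\nabla^*\alpha=-6\,\ep_u\iota_u\iota_u\alpha=0 .
\]

The first line of relations follows from $[\Psi^*,\ep_u]=\iota_u$ and $[\Psi,\iota_u]=\ep_u$. Each of the expressions $\ep_u\ep_v$, $\iota_u\iota_v$ and $\ep_u\iota_v+\iota_u\ep_v$ is skew-symmetric in $u,v$. So only the commutators $[R_{p_i},R_{q_i}]=-c$ contribute to the left-hand sides in the second line. These are therefore equal to
\[
c\sum_i\ep_{q_i}\ep_{p_i},\qquad c\sum_i\iota_{q_i}\iota_{p_i},\qquad c\sum_i(\ep_{q_i}\iota_{p_i}+\iota_{q_i}\ep_{p_i}),
\]
and the last sum acts on $\Lambda^n$ as $n-N$.
\end{proof}

\subsection{The complex}
Put $\bV_n=\bV(U_n)$, and define on $\bV_n$, for $0\le n\le N$,
\[
\delta=\nabla^*,\qquad\di=\nabla-\frac1{N-n+1}\Psi\nabla^* .
\]

\begin{proposition}\label{phom}
We have $\delta\bV_n\subset\bV_{n-1}$, $\di\bV_n\subset\bV_{n+1}$ and $\di^2=\delta^2=0$. Moreover,
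\begin{equation}\label{ehom}
\frac{\delta\di}{N-n}+\frac{\di\delta}{N-n+1}=-c\quad\text{on }\bV_n,\qquad0\le n<N .
\end{equation}
\end{proposition}
\begin{proof}
The claims on $\delta$ are immediate from Lemma~\ref{losp}. For $v\in\bV_n$ we have $\Psi^*\nabla v=\nabla^*v$ and $\Psi^*\Psi\nabla^*v=(N-n+1)\nabla^*v$. Hence $\Psi^*\di v=0$. Modulo $\im\Psi$ we have $\di^2v\equiv\nabla^2v\equiv0$, and so $\di^2v=0$.

Finally, $(\nabla^*)^2v=0$ gives $\di\delta v=\nabla\nabla^*v$ and $\nabla^*\Psi\nabla^*v=-\nabla\nabla^*v$. Therefore
\[
\delta\di v=\nabla^*\nabla v+\frac{\di\delta v}{N-n+1}=-(N-n)cv-\di\delta v+\frac{\di\delta v}{N-n+1},
\]
which is \eqref{ehom}.
\end{proof}

Applying \eqref{ehom} on $\bV_{n-1}$, we obtain for $1\le n\le N$
\begin{equation}\label{ecube}
\delta\di\delta=-(N-n+1)c\,\delta\ \text{ on }\bV_n,\qquad
\di\delta\di=-(N-n+1)c\,\di\ \text{ on }\bV_{n-1}.
\end{equation}
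For a $\kk[c]$-module $\Pi$, put
\[
\cV_n(\Pi)=\bV_n\tp_{\kk[c]}\Pi,\qquad C_n=U_n\tp\Pi\subset\cV_n(\Pi).
\]
This is an exact functor of $\Pi$, because $\bV_n$ is free over $\kk[c]$. If $\Pi$ is a $\dd'$-module, then $\cV_n(\Pi)=\cV(\Pi\boxtimes R(\pi_n))$. Let $\di^{\mathrm R}=c+\di\delta$ on $\bV_N$. By \eqref{ecube}, $\di^{\mathrm R}\di=0$ and $\delta\di^{\mathrm R}=0$. So every $\dd'$-module $\Pi$ gives a complex of $L$-modules
\begin{equation}\label{ecomplex}
\begin{split}
0&\to\cV_0(\Pi)\xrightarrow{\di}\cV_1(\Pi_{-\chi/2})\xrightarrow{\di}\cdots\xrightarrow{\di}\cV_N(\Pi_{-N\chi/2})\\
&\xrightarrow{\di^{\mathrm R}}\cV_N(\Pi_{-(N+2)\chi/2})\xrightarrow{\delta}\cdots\xrightarrow{\delta}\cV_0(\Pi_{-(N+1)\chi})\to0 .
\end{split}
\end{equation}
Formula \eqref{ehom} and the identity $\di^{\mathrm R}-\di\delta=c$ say that $c$ is homotopic to zero on it.

\begin{lemma}\label{lsing}
For every $\kk[c]$-module $\Pi$ and $0\le n\le N$,
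\[
\sing\cV_n(\Pi)=C_n\oplus\di C_{n-1}\oplus\delta C_{n+1}\oplus\di\delta C_n .
\]
The maps $\di|_{C_{n-1}}$, $\delta|_{C_{n+1}}$ and, for $n\geq1$, $\di\delta|_{C_n}$ are injective. They remain so after taking leading terms, of degrees $1$, $1$ and $2$.
\end{lemma}
\begin{proof}
First work in $\oV(U_n)=S(\fl_{-1})\tp U_n$. View its elements as polynomial maps $\fl_{-1}\to U_n$ by means of the form $(\cdot|\cdot)$. For $\alpha\in U_n$, the vector $\di\delta\alpha=\nabla\nabla^*\alpha$ is the map $u\mapsto\ep_u\iota_u\alpha=\frac12u^2\cdot\alpha$. Hence $\di\delta\neq0$ on $U_n$ for $1\le n\le N$. It follows that $\delta\ne0$ on $U_n$ and $\di\ne0$ on $U_{n-1}$. These maps are injective because the $U_n$ are irreducible. By Theorem~\ref{tknown}, the lemma holds for $\oV(U_n)$.

In general $\gr\cV_n(\Pi)=\oV(U_n)\tp\Pi$. So the leading term of a singular vector is the leading term of an element of the right-hand side. Subtract this element and use induction on the degree.
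\end{proof}

\begin{remark}\label{rgeom}
Let $c$ act on $\Pi=\kk$ by $\lambda$. The dual of $\bV(\Lambda)\tp_{\kk[c]}\Pi$ is the space of formal differential forms with values in a line bundle. The transposes of the $R_u$ are covariant derivatives for a connection whose curvature is $\pm\lambda$ times the symplectic form. Up to sign, the transposes of $\nabla^*$ and $\nabla$ are the covariant exterior differential and its symplectic adjoint. Lemma~\ref{losp} is thus the algebraic form of Bernstein's action \cite{LS}, and \eqref{ecomplex} is dual to a formal version of the complex of \cite{ES,TZ}.

For $\chi=0$ and $\Pi$ finite-dimensional irreducible with $c\ne0$, the complex of \cite[Theorem 10.1]{BDK3} is defined by the summands of singular vectors onto which its maps send the constants. By Lemma~\ref{lsing} and Proposition~\ref{psplit} below, it agrees with \eqref{ecomplex} up to non-zero scalar factors. This supplies the geometric construction asked for in \cite{BDK3}.
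\end{remark}

\section{Degenerate modules}\label{sdeg}

Let $L$ be primitive. Since $\kk c$ is an ideal of $\tL$, the kernel and the image of $c$ in an $L$-module are submodules. So $c$ acts on an irreducible $L$-module either by zero or bijectively. The same holds for irreducible $\fb$-modules.

\subsection{Trivial action of the center}\label{striv}
Let $U$ be a finite-dimensional irreducible $\fl_0$-module. Denote by $\bS(U)$ the quotient of $\oV(U)$ by the largest graded submodule that vanishes in degree $0$. A homogeneous singular vector of positive degree generates such a submodule, so $\sing\bS(U)=U$. Every non-zero submodule of $\bS(U)$ contains a singular vector. Hence $\bS(U)$ is an irreducible $\cL$-module, and $\End_{\cL}\bS(U)=\kk$.

\begin{theorem}\label{tzero}
The degenerate irreducible $L$-modules annihilated by $c$ are the modules $\bS(U)[\Pi]$, where $U$ is exceptional and non-trivial, and $\Pi$ is an irreducible module over $\fb/\kk c\simeq\dd$. They are pairwise non-isomorphic.
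\end{theorem}
\begin{proof}
Every $\cL$-submodule of $\bS(U)\tp\Pi$ has the form $\bS(U)\tp\Pi_1$. So $\bS(U)[\Pi]$ is irreducible over $\tL$ if and only if $\Pi$ is irreducible. Its space of singular vectors is $\Pi\boxtimes U$, which determines $\Pi$ and $U$. The algebra $\cL$ acts trivially only when $U$ is trivial.

Conversely, let $V$ be irreducible with $cV=0$, and let $U\subset\sing V$ be exceptional. There is a non-zero $\cL$-homomorphism $\phi\colon\oV(U)\to V$. Let $Z$ be the quotient of $\oV(U)$ by the largest graded submodule contained in $\ker\phi$. The subspace $Z^{\cL}$ is graded and is mapped into $V^{\cL}=0$, so it is zero. By Proposition~\ref{pbasic}(ii), applied to the finite $L$-module $Z[\kk]$, the space $\sing Z$ is finite dimensional.

Choose an irreducible $\fl_0$-submodule $U'$ in the non-zero component of $\sing Z$ of highest degree. The $\cL$-submodule that it generates has no singular vectors of higher degree. It is therefore isomorphic to $\bS(U')$, and $\phi$ does not vanish on it. Thus $\Pi=\Hom_{\cL}(\bS(U'),V)$ is non-zero. The formula
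\[
(bf)(v)=b\,f(v)-(\deg v)\,\nu(b)f(v)
\]
makes $\Pi$ a $\fb$-module, and by \eqref{etw} the evaluation map $\bS(U')[\Pi]\to V$ is an $L$-homomorphism. It is injective by the description of $\cL$-submodules above, and onto because $V$ is irreducible. Comparing singular vectors gives $U'\simeq U$.
\end{proof}

\subsection{Non-trivial action of the center}
Now let $L=\Hd$, and let $\Pi$ be a $\kk[c]$-module on which $c$ is bijective. For $0\le n\le N$ put
\[
\cM_n(\Pi)=\ker\delta\subset\cV_n(\Pi),\qquad\pr_n=1+\frac{c^{-1}\di\delta}{N-n+1}.
\]
The operator $c^{-1}\di\delta$ has degree $0$. So if $\Pi$ is a $\dd'$-module, then $\pr_n$ is an $L$-endomorphism of $\cV_n(\Pi)$ and $\cM_n(\Pi)$ is an $L$-submodule.

\begin{proposition}\label{psplit}
{\rm(i)} The map $\pr_n$ is the projection onto $\cM_n(\Pi)$ along $\im\di$. For $n<N$, the map $\di$ is injective on $\cM_n(\Pi)$, and $\cM_n(\Pi)=\delta\cV_{n+1}(\Pi)$. In particular, for a $\dd'$-module $\Pi$ the complex \eqref{ecomplex} is split exact, and
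\[
\cV_0(\Pi)=\cM_0(\Pi),\qquad\cV_n(\Pi)\simeq\cM_n(\Pi)\oplus\cM_{n-1}(\Pi_{\chi/2})\quad(1\le n\le N).
\]

{\rm(ii)} We have $\sing\cM_n(\Pi)=\pr_nC_n\oplus\delta C_{n+1}$, and $\pr_n$ is injective on $C_n$. Each non-zero summand generates $\cM_n(\Pi)$ over $\cL$.
\end{proposition}
\begin{proof}
(i) By \eqref{ecube}, $\delta\pr_n=0$ and $\pr_n\di=0$. Clearly $\pr_n$ is the identity on $\ker\delta$, and $\ker\pr_n\subset\im\di$. For $n<N$, \eqref{ehom} gives $\delta\di=-(N-n)c$ on $\cM_n(\Pi)$. The rest follows, since $\di^2=0$ and $\di^{\mathrm R}=c\,\pr_N$.

(ii) Apply $\pr_n$ to Lemma~\ref{lsing}. The maps $\pr_n$ and, for $n<N$, $\delta$ are surjections onto $\cM_n(\Pi)$ from modules generated by $C_n$ and $C_{n+1}$.
\end{proof}

\begin{theorem}\label{tnonzero}
The degenerate irreducible $\Hd$-modules not annihilated by $c$ are the modules $\cM_n(\Pi)$, where $0\le n\le N$ and $\Pi$ is an irreducible $\dd'$-module with $c\Pi\neq0$. They are pairwise non-isomorphic.
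\end{theorem}
\begin{proof}
Let $\Pi$ be as stated. By Proposition~\ref{psplit}(ii), we have an isomorphism of $\cN$-modules
\[
\sing\cM_n(\Pi)\simeq\bigl(\Pi\boxtimes R(\pi_n)\bigr)\oplus\bigl(\Pi_{\chi/2}\boxtimes R(\pi_{n+1})\bigr).
\]
This determines $n$ and $\Pi$. The non-zero summands are irreducible and non-isomorphic. A non-zero submodule contains singular vectors, hence one of the summands, hence all of $\cM_n(\Pi)$.

Conversely, let $V$ be degenerate and irreducible, with $c$ bijective. Take the least $n$ for which $\Pi=\Hom_{\fl_0}(U_n,\sing V)$ is non-zero. This is a $\dd'$-module on which $c$ is bijective. The natural surjection $\phi\colon\cV_n(\Pi)\to V$ is injective on $C_n$. By the minimality of $n$ it annihilates $\di C_{n-1}$, hence $\im\di$. Therefore $\phi=\phi\,\pr_n$. So $\phi$ maps $\cM_n(\Pi)$ onto $V$ and is injective on $\pr_nC_n$.

If $n<N$, the kernel of $\phi$ on $\delta C_{n+1}$ is $\delta(U_{n+1}\tp\Pi_1)$ for a subspace $\Pi_1\subset\Pi$. We have $c\Pi_1=\Pi_1$, because $c$ is injective on $V$. By Proposition~\ref{psplit}(ii) applied to $\Pi_1$, the map $\phi$ annihilates $\cM_n(\Pi_1)$, which contains $\pr_n(U_n\tp\Pi_1)$. Hence $\Pi_1=0$. Thus $\phi$ is injective on each $\fl_0$-isotypic component of $\sing\cM_n(\Pi)$, and so $V\simeq\cM_n(\Pi)$.

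It remains to prove that $\Pi$ is irreducible. Let $\Pi_2\neq0$ be a $\dd'$-submodule; note that it need not be stable under $c^{-1}$. The submodule $\cV_n(\Pi_2)$ contains the non-zero subspace $c\,\pr_n(U_n\tp\Pi_2)$ of $\cM_n(\Pi)$. So it contains all of $\cM_n(\Pi)$. For $n=0$ this means $\Pi_2=\Pi$. For $n\geq1$ it shows that the operator $c+\di\delta/(N-n+1)$ is zero on $\cV_n(\Pi/\Pi_2)$. Taking leading terms and using Lemma~\ref{lsing}, we get $\Pi/\Pi_2=0$.
\end{proof}

\section{Non-primitive pseudoalgebras}\label{scur}

Let $L=\Cur L^\circ$ as in Section~\ref{ssimple}, with $\fa\neq\dd$. Put $\fQ=\fa\ltimes\cL$. By \eqref{ecur}, an $L^\circ$-module $V^\circ$ is the same as a conformal $\fQ$-module annihilated by $\fn\cL$. It gives the $L$-module
\[
\Cur V^\circ=\Ind_{\fQ}^{\tL}V^\circ=H\tp_{U(\fa)}V^\circ .
\]

\begin{theorem}\label{tcur}
A complete list of pairwise non-isomorphic irreducible $L$-modules consists of
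\begin{itemize}
\item the modules $\Cur V^\circ$, where $V^\circ$ is an irreducible $L^\circ$-module;
\item the modules $\cV(R)$, where $R$ is an irreducible conformal $\cN$-module on which $\fn\cL$ acts non-trivially.
\end{itemize}
\end{theorem}
\begin{proof}
We apply Corollary~\ref{cbij} twice.

First let $\fe$ be a complement to $\fa$ in $\dd$, so that $\fe^*=\fa^\perp$. The ideals $\cJ^k=\fn^k\cL$ of $\fQ$ satisfy
\[
[\cJ^j,\cJ^k]\subset\cJ^{j+k},\qquad\cJ^k/\cJ^{k+1}=S^k\fa^\perp\tp\cL^\circ .
\]
For $\pa\in\dd$, $f\in\cO$ and $\xi\in\cL$ we have $[\pa,f\xi]=(\pa f)\xi+f[\pa,\xi]$. By \eqref{eder}, the $\cJ^k$ form a chain for $(\tL,\fQ)$ with $B=\cL^\circ$ and $\sigma_k(\ell,\xi)=\ell^k\tp\xi$. Since $\cJ^k\subset\cF^k$, each vector of a conformal module is annihilated by some $\cJ^k$. Induction preserves conformality. So Corollary~\ref{cbij} gives a bijection between the irreducible $L$-modules and the irreducible conformal $\fQ$-modules $M$ with $\cL M\neq0$. Those with $\cJ^1M=0$ give the first part of the list.

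For any other $M$ there is a unique $k\geq1$ with $\cJ^{k+1}M=0\neq\cJ^kM$. The same is true for every $R$ in the second part of the list. If $\fa=0$, then $\fQ=\cN$ and we are done. Otherwise, fix $k$ and consider the pair $(\fQ/\cJ^{k+1},\cN/\cJ^{k+1})$, with complement $\fa$. The subspaces
\[
\cK^n=S^k\fa^\perp\tp(\cF^\circ)^n\subset\cJ^k/\cJ^{k+1}
\]
lie in $\cN/\cJ^{k+1}$, and $\cK^0=\cJ^k/\cJ^{k+1}$ is an abelian ideal. The algebra $\fQ$ acts on this ideal by the tensor product of an action on $S^k\fa^\perp$ and the action of $\fa\ltimes\cL^\circ$ on $\cL^\circ$. The first of these preserves each $\cK^n$. So by Lemma~\ref{lN} and Example~\ref{exchain} for $L^\circ$, the $\cK^n$ form a chain with $B=S^k\fa^\perp\tp L_0$. Each vector of a conformal module is annihilated by some $\cK^n$.

By Corollary~\ref{cbij}, $R\mapsto\Ind_{\cN}^{\fQ}R$ is a bijection between the modules $R$ and the modules $M$ with the given value of $k$. Induction in stages completes the proof.
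\end{proof}

\section{Classification of irreducible modules}\label{sclass}

Let $L=\Cur L^\circ$ be any finite simple Lie pseudoalgebra; the primitive case is $\fa=\dd$. Let $R$ be an irreducible conformal $\cN$-module with $(\cN\cap\cL)R\ne0$. Call $R$ \emph{degenerate} if $L^\circ$ is primitive, $\fn\cL$ annihilates $R$, and $R$ is degenerate over $\cN^\circ$. In that case $R=\Pi\boxtimes U$, with $\Pi$ an irreducible $\fb^\circ$-module and $U$ exceptional. Define
\[
\cM(R)=\begin{cases}
\cV(R)&\text{if $R$ is not degenerate},\\
\Cur\bigl(\bS(U)[\Pi]\bigr)&\text{if $R=\Pi\boxtimes U$ is degenerate and $c\Pi=0$},\\
\Cur\cM_n(\Pi)&\text{if $R=\Pi\boxtimes R(\pi_n)$ is degenerate and $c\Pi\neq0$}.
\end{cases}
\]
The last case occurs only in type $H$. In each case $\cM(R)$ is a quotient of $\cV(R)$.

\begin{theorem}\label{tmain}
For every finite simple Lie pseudoalgebra $L$, the map $R\mapsto\cM(R)$ is a bijection from the isomorphism classes of irreducible conformal $\cN$-modules with $(\cN\cap\cL)R\neq0$ to the isomorphism classes of irreducible $L$-modules. The module $\cM(R)$ is finite if and only if $\dim R<\infty$.
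\end{theorem}
\begin{proof}
Let $L$ be primitive. Then $\cN\cap\cL=\kk c\oplus\cL^{\geq0}$, so the excluded irreducible $\cN$-modules are the modules $\Pi\boxtimes\kk$ with $c\Pi=0$. The bijection is given by Theorems \ref{tnondeg}, \ref{tzero} and \ref{tnonzero}. The general case follows from Theorem~\ref{tcur}, because $\Cur\cV^\circ(R)=\cV(R)$ when $\fn\cL$ annihilates $R$. For $L^\circ=\fg$ we use here that $\cN^\circ=\fg$ and $\cV^\circ(R)=R$.

If $\dim R<\infty$, then $\cV(R)$ and its quotients are finite. Conversely, $R$ embeds in $\cM(R)$, and it is annihilated by some $\cF^n$ by Lemma~\ref{lN}. If $\cM(R)$ is finite, Proposition~\ref{pbasic}(ii) gives $\dim R<\infty$.
\end{proof}

In type $H$ the classification reads as follows. No finiteness is assumed of the modules, of $R$, or of $\Pi$.

\begin{theorem}\label{tH}
Let $\dim\dd=2N$. Every irreducible $\Hd$-module is isomorphic to exactly one of the following:
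\begin{itemize}
\item[(a)] $\cV(R)$, where $R$ is an irreducible module over $\dd'\ltimes\cL_0$ that is annihilated by some $\cL_h$ and is not of the form $\Pi\boxtimes R(\pi_n)$ with $0\le n\le N$;
\item[(b)] the image of $\di\delta\colon\cV_n(\Pi)\to\cV_n(\Pi_{-\chi})$, where $1\le n\le N$ and $\Pi$ is an irreducible $\dd$-module;
\item[(c)] the kernel $\cM_n(\Pi)$ of $\delta$ in $\cV_n(\Pi)$, where $0\le n\le N$ and $\Pi$ is an irreducible $\dd'$-module with $c\Pi\neq0$.
\end{itemize}
\end{theorem}
\begin{proof}
Only the description in (b) remains to be checked. The image of $\di\delta$ in $\oV(U_n)$ is generated by a copy of $U_n$ in degree $2$. By Theorem~\ref{tknown} it has no singular vectors of higher degree. So $\di\delta$ induces an isomorphism from $\bS(U_n)$ onto this image, and the module in (b) is $\bS(U_n)[\Pi]$.
\end{proof}

Finite-dimensional irreducible conformal $\cN$-modules are annihilated by $\cL_1$ \cite[Proposition 6.1]{BDK3}. Hence the finite modules in Theorem~\ref{tH} are those of \cite[Theorem 11.1]{BDK3}. The modules denoted there by $\im D^n_{\Pi}$ and $\im D^R_{\Pi}$ are $\cM_{n-1}(\Pi)$ and $\cM_N(\Pi)$.

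\begin{example}\label{exH}
Family (c) is non-empty for every $(\dd,\chi,\omega)$, because the primitive ideals of $U(\dd')$ have zero intersection \cite{Di}. If $\dd$ is abelian and $\chi=0$, then $\dd'$ is a Heisenberg algebra. Each non-zero value of $c$ and each irreducible module over the $N$-th Weyl algebra then give $N+1$ modules in (c), none of which is finite.

For an example with $\chi\neq0$, let $\dd$ be abelian with basis $a,b$, and let $\chi(a)=1$, $\chi(b)=0$, $\omega(a\wedge b)=1$. Then $\dd'$ acts on $\Pi=\kk[t,t^{-1}]$ by
\[
a=t\frac{d}{dt}+t^{-1},\qquad b=c=t .
\]
A non-zero submodule is a $\kk[t]$-submodule containing poles of arbitrarily high order, so it is an ideal. It is then stable under $d/dt$, and equals $\Pi$. Thus $\cM_0(\Pi)$ and $\cM_1(\Pi)$ are irreducible modules on which the center of $\cL$ has no eigenvector.
\end{example}

\end{document}
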